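\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}

\title[Dynamical Mordell--Lang for split maps]{A short proof of the dynamical Mordell--Lang conjecture for split maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Y.~Zhang's theorem that the dynamical Mordell--Lang conjecture holds for $f_1\times\cdots\times f_n$, where the $f_i$ are arbitrary endomorphisms of complex curves. We keep Zhang's idea of combining tame inertia with a power of Frobenius. The local analysis of critical points is reduced to one contraction inequality, and the argument runs directly over a finitely generated ring, for curves of all genera at once.
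\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Mordell--Lang theorem of Faltings and Vojta, a subvariety of a complex semiabelian variety meets a finitely generated subgroup in finitely many cosets of subgroups. A cyclic subgroup is an orbit of a translation. Ghioca and Tucker \cite{GT09} conjectured that the orbits of any endomorphism behave in the same way.

\begin{conjecture}[DML]
If $F$ is an endomorphism of a complex quasi-projective variety $X$, then for every $x\in X(\CC)$ and every closed subvariety $V\subseteq X$ the \textbf{return set}
\[
\{k\in\N : F^k(x)\in V\}
\]
is a finite union of arithmetic progressions.
\end{conjecture}

Here $0\in\N$, and an arithmetic progression is a set $a+b\N$ with $a,b\in\N$. In particular it may be a single point.

The conjecture is known for \'etale maps \cite{BGT10}, by $p$-adic interpolation of orbits, and for polynomial endomorphisms of the affine plane over $\overline{\Q}$ \cite{Xie17}. Other cases, and the modifications needed in positive characteristic, are surveyed in \cite{BGT16,Xie23}.

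For split maps of $(\mathbb{P}^1)^n$, interpolation works at a prime modulo which the orbit avoids the critical points \cite{BGKT12}, so the difficulty is to find such a prime. Over number fields this was done with the Chebotarev theorem in \cite{BGH13}, when at most one critical point has infinite orbit, and in \cite{Juu23} for typical polynomials. For $z^d+c$, the primes dividing an orbit were studied in \cite{HJM15} through the ramification of local preimage fields. A different method, based on heights, treats the product of an affine curve and a projective curve over $\overline{\Q}$ \cite{XYZ26}. The general split case is the main theorem of Zhang \cite{Zha26}, and the purpose of this article is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $C_1,\dots,C_n$ be irreducible complex curves, possibly singular or non-projective, and let $f_i$ be an endomorphism of $C_i$. Then DML is true for the endomorphism $f_1\times\cdots\times f_n$ of $C_1\times\cdots\times C_n$.
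\end{theorem}

To look for a prime we put the $f_i$ together into a single self-map of the disjoint union of the curves. This leads to the following setting.

\begin{definition}
Let $A$ be a domain of characteristic zero, finitely generated over $\Z$, with fraction field $K$. A \textbf{good model} over $A$ is a smooth projective $A$-scheme $Y$ of relative dimension one, not necessarily connected, with a finite $A$-morphism $f\colon Y\to Y$, such that the finite set $R\subset Y(\overline K)$ of critical points of $f$ lies in $Y(A)$, and $f$ is \'etale away from the sections in $R$. For $m\geq0$ we put
\[
S_m=\{y\in Y(\overline K) : f^m(y)\in R,\ \ f^j(y)\notin R \text{ for } 0\le j<m\}.
\]
\end{definition}

The sets $S_m$ are finite, pairwise disjoint and stable under $\Gal(\overline K/K)$. Moreover $S_0=R$ and $f(S_{m+1})\subseteq S_m$. The heart of the proof is the next statement.

\begin{proposition}\label{key}
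For every good model there are $N\geq0$ and $\gamma\in\Gal(\overline K/K)$ such that $\gamma$ fixes no point of $S_N$.
\end{proposition}

We find $\gamma$ in the local Galois group at an auxiliary prime $\ell$. Realizing it as the Frobenius at a second prime $p$ gives the prime we want.

\begin{proposition}\label{avoid}
Let $(Y,f)$ be a good model over $A$, and let $x_1,\dots,x_n\in Y(A)$ be points whose forward orbits contain no point of $R$. For infinitely many primes $p$ there is an embedding $A\hookrightarrow\Z_p$ under which
\[
f^k(x_i)\not\equiv c \pmod p\qquad\text{for all } i,\ \text{all } k\geq0 \text{ and all } c\in R.
\]
\end{proposition}

Theorem \ref{main} follows from this by the usual interpolation.

Several ideas are borrowed. The route from a Galois element without fixed points to DML comes from \cite{BGH13}. So do the sets $S_m$ and the device of looking at the first time a reduced orbit meets $R$; see Section~3 of that paper. The decisive idea of taking $\gamma$ to be a tame inertia element times a power of Frobenius is Zhang's, and the two propositions above are versions of \cite[Propositions 1.1 and 1.2]{Zha26}. The proof given here is simpler than that of \cite{Zha26} in three ways.

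\begin{enumerate}
\item To make inertia move the preimages of a critical point, \cite{Zha26} uses the classification of $p$-adic Fatou components, an attracting fixed point, Weierstrass degrees and Newton polygons. We use the inequality \eqref{contract} and a count of degrees. This treats periodic and non-periodic critical points alike.

\item In \cite{Zha26} the passage from number fields to $\CC$ requires a specialization under which no wandering coordinate becomes preperiodic, which is an infinite list of conditions. We construct $N$ and $\gamma$ over $K$ itself. After that only the first $N$ points of each orbit need attention, and inverting one element of $A$ takes care of them. Both primes come from one embedding lemma, which involves no dynamics.

\item We use no coordinate on $\mathbb{P}^1$ and never distinguish genera. Thus the three stages of \cite{Zha26} (projective lines over a number field, projective lines over $\CC$, general curves) become one.
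\end{enumerate}

No result from the dynamical literature is assumed. Apart from basic facts on smooth schemes and local fields, we use the Chebotarev theorem over $\Q$, Hilbert's irreducibility theorem and Strassmann's theorem. We do not discuss the effective bounds of \cite[Section 4]{Zha26}, which are separate from Theorem \ref{main}.

\section{The local Galois action on preimages of critical points}

This section proves Proposition \ref{key}. The first two subsections recall standard facts, valid for any prime $\ell$. For local fields see \cite[Chapters III and IV]{Ser79}.

\subsection{Unramified and tame extensions}\label{fields}

The maximal unramified extension $\Q_\ell^{\ur}$ of $\Q_\ell$ has uniformizer $\ell$ and residue field $\overline{\FF}_\ell$. Its Frobenius automorphism $\phi$ induces $z\mapsto z^\ell$ on $\overline{\FF}_\ell$ and has fixed field $\Q_\ell$. The inertia group $\Gal(\overline{\Q}_\ell/\Q_\ell^{\ur})$ acts trivially on $\overline{\FF}_\ell$. An extension of $\Q_\ell^{\ur}$ of finite degree $h$ prime to $\ell$ equals $\Q_\ell^{\ur}(\ell^{1/h})$, and is therefore cyclic.

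\subsection{Residue discs}\label{discs}

Let $X$ be smooth of relative dimension $n$ over $\Z_\ell$, and let $x\in X(\Z_\ell)$ have reduction $\bar x$. The completed local ring of $X$ at $\bar x$ is $\Z_\ell[[t_1,\dots,t_n]]$, with coordinates $t_i$ that vanish at $x$. These identify the \textbf{residue disc} of $x$, that is, the set of integral points over $\overline{\Q}_\ell$ that reduce to $\bar x$, with $\{|t_1|,\dots,|t_n|<1\}$. The identification respects fields of definition. An endomorphism of $X$ that fixes $\bar x$ acts on the disc by power series with coefficients in $\Z_\ell$.

If $X$ is projective, reduction is defined on all of $X(\overline{\Q}_\ell)$. It commutes with endomorphisms of $X$ and with the Galois action.

\subsection{Dynamics in a critical residue disc}

Let $(Y,f)$ be a good model over $A$, and let $d$ bound the number of points in a fibre of $f$ on $Y(\overline K)$. By the theorem of Lech and Cassels, which is the case $\gamma=1$ of Lemma \ref{embed} below, we may embed $A$ in $\Z_\ell$ for some prime $\ell>d$. Extend the embedding to $\overline K\subset\overline{\Q}_\ell$. Then $\Gal(\overline{\Q}_\ell/\Q_\ell)$ acts on $\overline K$ over $K$, and hence on each $S_m$. Write $U=\Q_\ell^{\ur}$ and
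\[
P_m=\{y\in S_m : \bar y\in Y(\overline{\FF}_\ell)\text{ is periodic under } f\}.
\]

\begin{lemma}\label{ramified}
For some $m$, no point of $P_m$ is defined over $U$.
\end{lemma}

\begin{proof}
Otherwise the sets $P_m\cap Y(U)$ form, under $f$, an inverse system of nonempty finite sets. So there are points $y_m\in P_m\cap Y(U)$ with $f(y_{m+1})=y_m$ for all $m\ge0$. They are distinct, because the $S_m$ are disjoint. Let $r$ be the period of $\bar y_0$. Each $\bar y_m$ is periodic and is mapped to $\bar y_0$ by $f^m$, so it lies on the cycle of $\bar y_0$. Hence $y_0,y_r,y_{2r},\dots$ all lie in the residue disc of $y_0$. Let $z_0,z_1,z_2,\dots\in U$ be their coordinates. Since $U$ is unramified, $|z_k|\le\ell^{-1}$.

The point $y_0$ is critical for $f^r$. So $f^r$ acts on its residue disc by a series $g(t)=a_0+a_2t^2+a_3t^3+\cdots\in\Z_\ell[[t]]$ with no linear term, and factoring $z^i-w^i$ gives
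\begin{equation}\label{contract}
|g(z)-g(w)|\le\ell^{-1}|z-w|\qquad\text{whenever } |z|,|w|\le\ell^{-1}.
\end{equation}
As $g(z_{k+1})=z_k$, we get $|z_0-z_1|\le\ell^{-k}|z_k-z_{k+1}|\le\ell^{-k}$ for every $k$. Thus $y_0=y_r$, a contradiction.
\end{proof}

\subsection{A Galois element without fixed points}

\begin{proof}[Proof of Proposition \ref{key}]
Take $m$ from Lemma \ref{ramified}. Adjoin to $U$ the points of $S_1$, then those of $S_2$, and so on up to $S_m$, one point at a time. When $y$ is adjoined, $f(y)$ is already rational, so the conjugates of $y$ lie in one fibre of $f$ and the step has degree at most $d<\ell$. The resulting extension of $U$ has degree prime to $\ell$, so it is cyclic by \S\ref{fields}. Let $\tau\in\Gal(\overline{\Q}_\ell/U)$ restrict to a generator of its Galois group. A point of $S_m$ fixed by $\tau$ is defined over $U$, so $\tau$ fixes no point of $P_m$.

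Let $\sigma\in\Gal(\overline{\Q}_\ell/\Q_\ell)$ extend $\phi$, and choose $e\ge1$ such that $\sigma^e$ acts trivially on the finite set $S_m$. Put
\[
\gamma=\tau\sigma^e,\qquad q=\ell^e,\qquad b=\#Y(\FF_q),\qquad N=m+b.
\]
Then $\gamma$ acts as $\tau$ on $S_m$ and as $z\mapsto z^q$ on $\overline{\FF}_\ell$.

Suppose that $\gamma$ fixes some $y\in S_N$. Then $\bar y$ lies in $Y(\FF_q)$, an $f$-stable set with $b$ elements, so $f^b(\bar y)$ is periodic. Hence $f^b(y)$ is a point of $P_m$ that is fixed by $\gamma$, and therefore by $\tau$. This is impossible, so $\gamma|_{\overline K}$ has the required property.
\end{proof}

\section{Forward orbits modulo \texorpdfstring{$p$}{p} and return sets}

We use two classical theorems in the following forms. See \cite[Chapter VII, \S13]{Neu99} and \cite[Chapter 9]{Lan83}.

\begin{theorem}[Chebotarev]
Let $L/\Q$ be a finite Galois extension and let $g\in\Gal(L/\Q)$. For infinitely many primes $p$ there is a prime $\mathfrak P$ of $L$ above $p$ with $g(z)\equiv z^p\pmod{\mathfrak P}$ for all $z\in\mathcal O_L$.
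\end{theorem}

\begin{theorem}[Hilbert]
Let $t=(t_1,\dots,t_s)$, let $0\ne\delta\in\Z[t]$, and let $Q(t,T)\in\Z[t,1/\delta][T]$ be monic and irreducible over $\Q(t)$. There is $a\in\Z^s$ such that $\delta(a)\neq0$ and $Q(a,T)$ is irreducible over $\Q$.
\end{theorem}

The next lemma is the embedding theorem of Lech and Cassels \cite{Lec53,Cas76} with a prescribed Frobenius. Its proof adapts theirs, and does not depend on Proposition \ref{key}.

\begin{lemma}\label{embed}
Let $E$ be a finitely generated field of characteristic zero, $\gamma$ an automorphism of $E$ of finite order, and $A\subset E$ a finitely generated subring fixed pointwise by $\gamma$. For infinitely many primes $p$ there is an embedding $\iota\colon E\hookrightarrow\Q_p^{\ur}$ with $\iota\circ\gamma=\phi\circ\iota$ and $\iota(A)\subseteq\Z_p$.
\end{lemma}

\begin{proof}
Since $E$ is finite over the fixed field of $\gamma$, it has a transcendence basis $t=(t_1,\dots,t_s)$, possibly empty, that is fixed by $\gamma$. Write $E=\Q(t)(\theta)$, and let $Q(t,T)$ be the minimal polynomial of $\theta$. For a suitable nonzero $\delta\in\Z[t]$, the ring $B_0=\Z[t,1/\delta]$ contains the coefficients of $Q$ and the inverse of its discriminant, and the ring
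\[
B=B_0[\theta]\cong B_0[T]/(Q)
\]
contains $A$ and $\gamma(\theta)$. Then $\gamma$ restricts to a $B_0$-automorphism of $B$.

Choose $a\in\Z^s$ by Hilbert's theorem. Setting $t=a$ maps $B$ to the number field $B\otimes_{B_0}\Q=\Q[T]/(Q(a,T))$, on which $\gamma$ induces an automorphism. Extend this automorphism to the Galois closure $L$ and apply Chebotarev's theorem, discarding the primes that divide $\delta(a)$. The image of $B$ lies in $\mathcal O_L[1/\delta(a)]$, so it can be reduced modulo $\mathfrak P$. For infinitely many $p$ we obtain a homomorphism $\rho\colon B\to\overline{\FF}_p$ with
\[
\rho(t_i)=a_i \bmod p,\qquad \rho(\gamma(\theta))=\rho(\theta)^p.
\]

The sets $a_i+p\Z_p$ are uncountable, so we can pick $u_i\in a_i+p\Z_p$ algebraically independent over $\Q$. Then $t\mapsto u$ embeds $\Q(t)$ in $\Q_p$ and $B_0$ in $\Z_p$. The monic polynomial $Q(u,T)\in\Z_p[T]$ has unit discriminant. By Hensel's lemma its roots lie in the valuation ring of $\Q_p^{\ur}$ and correspond bijectively to the roots of its reduction. Sending $\theta$ to the root above $\rho(\theta)$ extends $t\mapsto u$ to an embedding $\iota$ of $E$, whose restriction to $B$ lifts $\rho$. Now $\iota(\gamma(\theta))$ and $\phi(\iota(\theta))$ are roots of $Q(u,T)$ with the same reduction $\rho(\theta)^p$, so they are equal. Hence $\iota\circ\gamma=\phi\circ\iota$. Finally, $\iota(A)$ is integral and fixed by $\phi$, so it lies in $\Z_p$.
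\end{proof}

\begin{proof}[Proof of Proposition \ref{avoid}]
Take $N$ and $\gamma$ from Proposition \ref{key}. Two distinct sections of $Y$ meet only over a proper closed subset of $\operatorname{Spec}A$. After inverting a nonzero element of $A$, which changes neither $K$ nor $S_N$, we may therefore assume that the sections $f^j(x_i)$ with $j<N$ are disjoint from the sections in $R$.

Apply Lemma \ref{embed} to the finite Galois extension $E=K(S_N)$ of $K$ and to $\gamma|_E$, and extend the embedding to $\overline K\subset\overline{\Q}_p$. The Frobenius $\phi$ acts on $S_N$ as $\gamma$ does, so
\begin{equation}\label{nopoint}
S_N\cap Y(\Q_p)=\emptyset.
\end{equation}

Suppose that for some $i$ there are $k\ge0$ and $c\in R$ with $f^k(x_i)\equiv c\pmod p$, and choose such a pair with $k$ minimal. Then $k\geq N$ by the first paragraph. Put $w=f^{k-N}(x_i)$. By minimality, none of the points $\bar w,f(\bar w),\dots,f^{N-1}(\bar w)$ is the reduction of a point of $R$. So $f^N$ is \'etale at $\bar w$, and Hensel's lemma gives $y\in Y(\Z_p)$ with $\bar y=\bar w$ and $f^N(y)=c$. The point $y$ is algebraic over $K$ because $f$ is finite. Also $f^j(y)\notin R$ for $j<N$, since this holds modulo $p$. Thus $y\in S_N$, contradicting \eqref{nopoint}.
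\end{proof}

The last ingredient is the $p$-adic method of \cite{BGT10}. For completeness we include its proof, using Poonen's interpolation formula \cite{Poo14}. Write $\Z_p\langle u\rangle$ for the ring of power series over $\Z_p$, in one or several variables $u$, whose coefficients tend to $0$. Strassmann's theorem \cite[Chapter 4]{Cas86} says that a nonzero such series in one variable has finitely many zeros in $\Z_p$. We also use the following observation, obtained by sorting the times $k\ge j_0$ modulo $r$.

\begin{quote}
$(*)$ Let $r\geq1$ and $j_0\geq0$. The return set of $(F,x)$ to $V$ is a finite union of arithmetic progressions if this is so for each pair $(F^r,F^j(x))$ with $j_0\le j<j_0+r$.
\end{quote}

\begin{proposition}\label{arc}
Let $p\ge3$, let $X$ be a smooth quasi-projective $\Z_p$-scheme with an endomorphism $F$, and let $x\in X(\Z_p)$. Suppose that $F$ is \'etale at $F^k(\bar x)$ for every $k\geq0$. Then the return set of $(F,x)$ to any closed subset $V\subseteq X_{\Q_p}$ is a finite union of arithmetic progressions.
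\end{proposition}

\begin{proof}
The set $X(\Z/p^2\Z)$ is finite, so by $(*)$ we may assume that $F(x)\equiv x\pmod{p^2}$. In the coordinates of \S\ref{discs} we then have
\[
F(t)=a+Mt+(\text{terms of degree}\geq2),\qquad a\in p^2\Z_p^n,
\]
and $M\in\mathrm{GL}_n(\Z_p)$ because $F$ is \'etale at $\bar x$. Thus $H(u)=p^{-1}F(pu)$ lies in $\Z_p\langle u\rangle^n$ and satisfies $H(u)\equiv Mu\pmod p$. Choose $r\geq1$ with $H^r(u)\equiv u\pmod p$.

On an affine neighbourhood of $\bar x$ in $X$, the set $V$ is cut out in the generic fibre by finitely many regular functions. Expanding them in $\Z_p[[t]]$ and setting $t=pu$, we get finitely many series $\psi\in\Z_p\langle u\rangle$ such that $F^k(x)\in V$ exactly when all of them vanish at $H^k(0)$.

The linear operator $\Delta\psi=\psi\circ H^r-\psi$ maps $\Z_p\langle u\rangle$ into $p\Z_p\langle u\rangle$. Since $\psi\circ H^{rk}=(1+\Delta)^k\psi$, for $0\le j<r$ and $k\in\N$ we have
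\[
\psi\bigl(H^{rk+j}(0)\bigr)=\sum_{i\geq0}\binom ki(\Delta^i\psi)\bigl(H^j(0)\bigr).
\]
The $i$-th term is a polynomial in $k$ with coefficients in $(p^i/i!)\Z_p$, and $v_p(p^i/i!)\geq i/2$. So the sum lies in $\Z_p\langle k\rangle$. By Strassmann's theorem it vanishes for all $k$ or for only finitely many. Hence each progression $j+r\N$ is either contained in the return set or meets it in a finite set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=f_1\times\cdots\times f_n$. Fix a point $x=(x_1,\dots,x_n)$ and a closed subset $V$ of $\prod C_i$. We use induction on $n$, the case $n=0$ being trivial. If some $x_i$ has finite orbit, then by $(*)$ we may assume that $f_i$ fixes $x_i$, and the induction hypothesis applies to the slice of $V$ over $x_i$. So assume that every $x_i$ has infinite orbit.

Each $f_i$ is then nonconstant. It lifts to the normalization $\widetilde C_i$ and extends to a finite endomorphism of the smooth completion $Y_i$ of $\widetilde C_i$. Replace $x_i$ by a point of $\widetilde C_i$ above it, and replace $V$ by the closure in $\prod Y_i$ of its preimage in $\prod\widetilde C_i$. The orbit stays in $\prod\widetilde C_i$, so the return set does not change. An infinite orbit passes through each of the finitely many critical points at most once. By $(*)$ with $r=1$, we may therefore assume that the orbit of $x_i$ contains no critical point of $f_i$.

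Spread out over a finitely generated subring $A\subset\CC$, so that the $Y_i$ are smooth and projective over $A$, the $f_i$ are finite $A$-morphisms, the $x_i$ and all critical points are sections, and $V$ is defined over the fraction field of $A$. The locus where $f_i$ is not \'etale is closed, and its generic fibre is the critical set. After inverting an element of $A$, this locus is contained in the union of the critical sections. Then
\[
Y=Y_1\sqcup\cdots\sqcup Y_n,\qquad f=f_1\sqcup\cdots\sqcup f_n
\]
is a good model over $A$.

Proposition \ref{avoid} gives a prime $p\geq3$ and an embedding $A\hookrightarrow\Z_p$ for which $f_i$ is \'etale at $f_i^k(\bar x_i)$ for all $i$ and $k$. So the endomorphism $F$ of $X=(Y_1\times_A\cdots\times_AY_n)_{\Z_p}$ is \'etale at every $F^k(\bar x)$. The condition $F^k(x)\in V$ is defined over the fraction field of $A$, so it is the same over $\Q_p$ as over $\CC$. Proposition \ref{arc} completes the proof.
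\end{proof}

\begin{remark}
The same proof gives DML for $g\times f_1\times\cdots\times f_n$, where $g$ is an \'etale endomorphism of a smooth complex quasi-projective variety $Z$. One chooses $A$ so that, in addition, $Z$ is smooth over $A$, the map $g$ is \'etale, and the starting point in $Z$ is a section. The extra factor then puts no condition on $p$.
\end{remark}

\end{document}
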